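\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\newtheorem{ques}{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\cE}{\mathcal E}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Counting the stationary points of fixed-order LQG control}
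\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the number of complex stationary points of the linear quadratic Gaussian cost on controllers of order $n$, for a general plant of order $N>n$ with one input and one output. It is the coefficient of $t^{2n}$ in $(1+t)(1+t^2)^{2N}(1-t)^{-1}(1-2t)^{n-N}$, and it bounds the number of strict local minima for every real plant. The proof expresses the count through Euler characteristics and obtains the contributions of degenerate closed-loop polynomials from local normal forms.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

The linear quadratic Gaussian (LQG) problem is one of the basic synthesis problems of control theory. A \emph{plant} of order $N$, with one input $u$ and one output $y$, is a system
$$\dot x=Ax+Bu+d,\qquad y=Cx+v,$$
with an $N$--dimensional state, together with a running cost $x^TQx+u^2$. Here $d$ and $v$ are independent white noises of intensities $W$ and $1$. A \emph{controller} of order $n$ is a system
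$$\dot x_c=A_cx_c+B_cy,\qquad u=-C_cx_c,$$
with an $n$--dimensional state. If the closed-loop matrix
$$\tilde A=\begin{pmatrix}A&-BC_c\\ B_cC&A_c\end{pmatrix}$$
is stable, the steady-state mean of the running cost is
\begin{equation}\label{cost_e}
\cJ=\tr\big(\diag(Q,C_c^TC_c)\tilde P\big),\qquad\text{where}\quad
\tilde A\tilde P+\tilde P\tilde A^T+\diag(W,B_cB_c^T)=0.
\end{equation}

Formula \eqref{cost_e} makes sense for complex $A,B,C$, complex symmetric $Q,W$, and every complex controller such that no two eigenvalues of $\tilde A$, equal or not, add up to zero. We call such controllers \emph{admissible}. Since $\cJ$ is invariant under changes of basis in $x_c$, it defines a regular function on the $2n$--dimensional manifold $\cK_n$ of admissible transfer functions $K(s)=C_c(s-A_c)^{-1}B_c$ of degree exactly $n$.

If $n=N$, the optimal controller is obtained from two uncoupled Riccati equations. The landscape of $\cJ$ is also well understood in this case. All minimal stabilizing stationary points are globally optimal \cite{ZTL}, and there are no spurious local minima \cite{ZT}. The case $n<N$, in which the controller is required to be simpler than the plant, has been studied at least since \cite{JA}. Hyland and Bernstein \cite{HB} put its first-order conditions into the form of four coupled matrix equations, the optimal projection equations. These are solved numerically, for example by continuation \cite{Me,Ri}. To certify in this way that a solution is globally optimal, one needs to know that all solutions have been found.

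\begin{ques}\label{lqg_q}
If $n<N$, how many critical points does $\cJ$ have on $\cK_n$ for a general plant of order $N$?
\end{ques}

We know of no earlier answer to this question. The closest results concern the open-loop problem of $H_2$ model reduction, in which a transfer function of degree $N$ is approximated by one of degree $n$. Hanzon, Maciejowski and Chou \cite{HMC} showed that there are at most $2^N-1$ critical points when $n=N-1$. Recently Lagauw, Kayser and De~Moor \cite{LKD} obtained an exact count for model reduction from the Thom--Porteous formula.

The Youla parameterization \cite{DGKF,YJB} turns Question~\ref{lqg_q} into a question about interpolation with a degree constraint. If $H$ is a rational function that vanishes at infinity and has no two poles, equal or not, adding up to zero, let
\begin{equation}\label{J_e}
J(H)=\sum_{\text{poles of }H}\Res\, H(s)H(-s)\,ds.
\end{equation}
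If $H$ is real and stable, $J(H)$ is the square of its $H_2$ norm.

\begin{ques}\label{int_q}
If $D<L$, how many critical points does $J$ have on the set of such functions $H$ of degree exactly $D$ that satisfy $L$ general conditions $H(z_k)=w_k$?
\end{ques}

We answer both questions in all orders.

\subsection{Outline of the method}

The denominators $q$ of the functions in Question~\ref{int_q} fill an open subset of a linear subspace $\ov X_D$ of $\PP^D$. The function $J$ has poles along the set where $q(s)$ and $q(-s)$ have a common root. This hypersurface is very singular, and $J$ has points of indeterminacy on it.

The first step is to compute a topological substitute for the number of critical points, namely the Euler characteristic of the domain of $J$ relative to a general level set. This is the integral over $\ov X_D$ of a local contribution. In Subsection~\ref{boundary_subs} we put the polar part of $J$ into a normal form near every boundary point, however degenerate. The normal form has a torus symmetry, and the local contribution is therefore $0$ or $\pm1$, according to a simple rule. These contributions can be summed in closed form.

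The resulting number also counts cancelling pairs of poles and zeros and critical points at infinity. The second step separates these from the critical points that we want. We replace $J$ by a dual function $\Psi$ of the Lagrange multipliers, defined on a vector bundle over a blowup of $\PP^D$. It has no critical points at infinity. Its critical points are described by factorizations of a single polynomial, and each arises from a solution of Question~\ref{int_q} in degree at most $D$. Since $\Psi$ is quadratic along the fibers, its relative Euler characteristic is determined by the first step. We obtain a triangular system of linear equations for the required numbers, which we solve by Lagrange inversion.

Counting critical points by Euler characteristics is a well-established technique; see \cite{Br,DP,Hu}, for example. The local contributions are those of A'Campo \cite{AC} and of Gusein-Zade, Luengo and Melle-Hern\'andez \cite{GLM}.

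\subsection{Main results}

We write $[t^m]f$ for the coefficient of $t^m$ in a power series $f$. The word \emph{general} means outside of a proper Zariski closed subset.

\begin{thm}\label{lqg_thm}
Suppose $0\le n<N$. For a general plant of order $N$ with one input and one output, all critical points of $\cJ$ on $\cK_n$ are nondegenerate, and their number is
$$\cN(N,n)=[t^{2n}]\,\frac{(1+t)(1+t^2)^{2N}}{(1-t)(1-2t)^{N-n}}.$$
\end{thm}

For example, $\cN(N,1)=2N^2+4N-2$. For fixed $n$, the number $\cN(N,n)$ is a polynomial in $N$ with leading term $(2N)^{2n}/(2n)!$. A table of values is given in Section~\ref{tables_sec}.

\begin{crl}\label{bound_crl}
Suppose $0\le n<N$. For every plant of order $N$ with one input and one output, $\cJ$ has at most $\cN(N,n)$ isolated critical points on $\cK_n$. If the plant is real, $\cJ$ has at most $\cN(N,n)$ strict local minima on the set of real stabilizing elements of $\cK_n$.
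\end{crl}

Theorem~\ref{lqg_thm} is deduced in Section~\ref{lqg_sec} from the case $L=2N$, $D=N+n$ of the next theorem, which is proved in Section~\ref{count_sec}.

\begin{thm}\label{int_thm}
Suppose $r\ge1$, $L\ge 2r$, and $D=L-r$. Let $z_1,\ldots,z_L$ be complex numbers such that the $2L$ numbers $\pm z_k$ are distinct, and let $w\in\CC^L$ be general. Then all critical points in Question~\ref{int_q} are nondegenerate, and their number is
$$c(L,r)=[t^{L-2r}]\,\frac{(1+t)(1+t^2)^{L}}{(1-t)(1-2t)^{r}}.$$
\end{thm}

\subsection{General remarks}

The number $\cN(N,n)$ includes controllers that are not real and controllers that do not stabilize the plant. It is the number of paths in a continuation over the complex numbers that starts from a general plant and is certain to reach every isolated stationary point of a given one. We do not claim that the bound on real local minima in Corollary~\ref{bound_crl} is sharp.

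The matrices $Q$ and $W$ are arbitrary, so there may be any number of disturbances and of penalized outputs. We do use that there is one control input and one measurement, since this makes the Youla parameter a scalar function. Plants with several actuators or several sensors are not treated here.

\section{Topology}

\subsection{Fiberwise quadratic functions}

If $F$ is a regular function on a complex algebraic variety $V$, put
$$\chi(V,F)=\chi(V)-\chi\big(F^{-1}(t)\big),\qquad t\in\CC\ \text{general}.$$
This number is additive over partitions of $V$ into locally closed subvarieties, and does not change if a constant is added to $F$. If all fibers of a morphism $\pi\colon V'\to V$ have Euler characteristic $m$, then $\chi(V',F\circ\pi)=m\,\chi(V,F)$.

\begin{lmm}\label{quad_lmm}
Let $E\to V$ be a vector bundle and let $\Psi$ be a regular function on $E$ whose restriction to each fiber is a polynomial of degree at most two, with quadratic part of constant rank $\rho$. Let $V_0\subset V$ be the set over which the linear part vanishes on the kernel of the quadratic part, and let $\Psi_0\colon V_0\to\CC$ be the fiberwise critical value. Then
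$$\chi(E,\Psi)=(-1)^\rho\chi(V_0,\Psi_0).$$
\end{lmm}

\begin{proof}
Over a point outside of $V_0$, the set $\{\Psi=t\}$ is an affine space. Over a point of $V_0$, it is a cone if $\Psi_0=t$, and is homotopy equivalent to $S^{\rho-1}$ otherwise. Its Euler characteristic is $1$ in the first two cases and $1-(-1)^\rho$ in the third.
\end{proof}

\begin{prp}\label{morse_prp}
Let $E$ be a vector bundle over a smooth connected projective variety, $F\not\equiv0$ a fiberwise quadratic form on $E$, and $\xi\colon E\to\CC^L$ a fiberwise linear map. Suppose $dF\neq0$ at every nonzero vector on which $\xi$ vanishes. If $w\in\CC^L$ is general and all critical points of
$$\Psi=2\,w\cdot\xi-F$$
are nondegenerate, then their number is $(-1)^{\dim E}\chi(E,\Psi)$.
\end{prp}

\begin{proof}
(1) Let $\ov E=E\sqcup\PP E$ be the projective completion. A Hermitian metric on $T\ov E(-\log\PP E)$ restricts to a complete metric on $E$. We claim that $|d\Psi|$ tends to infinity at $\PP E$.

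Cover $\PP E$ by finitely many Zariski open sets carrying a nowhere zero section $\sigma$ of the tautological line bundle. Write the points of $E$ near infinity as $\sigma(p)/\tau$. Then
$$\Psi=\frac{2\phi(p)}{\tau}-\frac{f(p)}{\tau^2},\qquad\text{where}\quad \phi=w\cdot\xi\circ\sigma,\quad f=F\circ\sigma.$$
If $|d\Psi|$ is bounded along a sequence converging to a point $(p_0,0)$, then along this sequence
\begin{equation}\label{est_e}
f=\tau\phi+O(\tau^2),\qquad df=2\tau\,d\phi+O(\tau^2).
\end{equation}
Thus $f$ and $df$ vanish at $p_0$. It follows that $dF$ vanishes at $\sigma(p_0)$, and so $\xi(\sigma(p_0))\ne0$.

Over the open set $\{\xi\circ\sigma\neq0\}$, fix a log resolution of $f$; it does not depend on $w$. By Bertini's theorem, $\{\phi=0\}$ is transversal to all strata of the resolution. Lift the sequence and pass to a convergent subsequence. The estimates \eqref{est_e} remain valid. Near the limit, $f=y_1^{m_1}\cdots y_k^{m_k}$ in suitable coordinates, with $m_1>0$. Evaluating the second estimate on $y_1\partial/\partial y_1$ gives $f=o(\tau)$. By the first estimate, $\phi$ vanishes at the limit. We can therefore take $\phi$ to be the coordinate $y_{k+1}$. Evaluating the second estimate on $\partial/\partial y_{k+1}$ now gives $0=2\tau+O(\tau^2)$, which is impossible.

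(2) By (1), the Morse function $\operatorname{Re}\Psi$ satisfies the Palais--Smale condition, and $\Psi$ is a fiber bundle over the complement of its critical values. If $R$ is large, $\{\operatorname{Re}\Psi\le-R\}$ is thus homotopy equivalent to a general fiber. Up to homotopy, $E$ is obtained from this set by attaching one cell of dimension $\dim_\CC E$ for each critical point.
\end{proof}

\subsection{Boundary contributions}

Suppose $\ov V$ is a smooth variety, $V\subset\ov V$ is the complement of a hypersurface, and $F$ is a regular function on $V$. The \emph{contribution} of a point $p\in\ov V$ is
$$\omega(p)=\chi(V\cap B_p)-\chi\big(V\cap B_p\cap F^{-1}(t)\big),$$
where $B_p$ is a small ball about $p$ and $|t|$ is sufficiently large in terms of its radius. Let $\pi\colon\widehat V\to\ov V$ be a resolution, which is an isomorphism over $V$, such that $\widehat V-V$ is a simple normal crossings divisor $\bigcup E_i$ and $F$ extends to a morphism $\widehat V\to\PP^1$. Let $m_i\ge0$ be the order of the pole of $F$ along $E_i$, and let $E_i^\circ$ be the part of $E_i$ that lies on no other component. A'Campo's formula \cite{AC}, in its version for meromorphic germs \cite{GLM}, states that
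\begin{equation}\label{acampo_e}
\omega(p)=1_V(p)-\sum_i m_i\,\chi\big(E_i^\circ\cap\pi^{-1}(p)\big).
\end{equation}
It holds for every analytic germ and every such resolution of it.

\begin{lmm}\label{omega_lmm}
The function $\omega$ is constructible and has the following properties.
\begin{enumerate}
\item If $\ov V$ is compact, then $\chi(V,F)=\int_{\ov V}\omega\,d\chi$.
\item The number $\omega(p)$ does not change if a function holomorphic at $p$ is added to $F$.
\item If $\ov V\to\CC^L$ is a morphism, the contribution function of a general fiber is the restriction of $\omega$.
\end{enumerate}
\end{lmm}

\begin{proof}
If $\ov V$ is compact and $|t|$ is large, then $\chi(F^{-1}(t))=\sum m_i\chi(E_i^\circ)$. This gives (1). Adding a holomorphic function changes neither the resolution over $p$ nor the numbers $m_i$, which gives (2). A general fiber is transversal to all intersections of the divisors $E_i$. Thus $\pi$ restricts to a resolution of this fiber with the same data, which gives (3).
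\end{proof}

\begin{lmm}\label{torus_lmm}
Suppose a compact torus acts linearly in some coordinates centered at $p$ and preserves $V$ and $F$. If the fixed subspace does not meet $V$, then $\omega(p)=0$. If in suitable linear coordinates on the fixed subspace
$$V=\{y_1\cdots y_k\ne0\}\qquad\text{and}\qquad F=y_1^{-1}+\ldots+y_k^{-1},$$
then $\omega(p)=(-1)^k$.
\end{lmm}

\begin{proof}
Take $B_p$ to be invariant. Both Euler characteristics in the definition of $\omega(p)$ equal those of the fixed loci. This proves the first claim, and the second if $k=0$. If $k\ge1$, the first Euler characteristic is zero. By homogeneity, the second is that of the whole set $\{F=1\}$. Up to a vector space factor, this set is the complement of $k$ general hyperplanes in $\CC^{k-1}$. Its Euler characteristic is $(-1)^{k-1}$.
\end{proof}

\section{Spaces of interpolants}

\subsection{Notation}

Let $P_m$ be the space of polynomials in $s$ of degree at most $m$, with $P_{-1}=0$. We view its elements as binary forms of degree $m$, so that $\PP^m=\PP(P_m)$ is the space of effective divisors of degree $m$ on $\PP^1$. Put $f^*(s)=f(-s)$. We fix $z_1,\ldots,z_L$ as in Theorem~\ref{int_thm}. Throughout, $0\le D<L$ and $r=L-D$.

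Let $U_D\subset\PP^D$ be the set of $q$ such that $q$ and $q^*$ have no common root on $\PP^1$. In particular, $0$ and $\infty$ are not roots of $q$. If $q\in U_D$, define
$$\langle h,h'\rangle_q=\sum_{q=0}\Res\frac{h\,h'^*}{q\,q^*}\,ds\quad\text{for }h,h'\in P_{D-1},
\qquad
\beta_t(s)=\frac{q(s)q(t)-q(-s)q(-t)}{s+t}\in P_{D-1}.$$
The next lemma is the usual reproducing property of the Bezoutian.

\begin{lmm}\label{kernel_lmm}
If $q\in U_D$, then $\langle h,\beta_t\rangle_q=h(t)$ for all $h\in P_{D-1}$ and $t\in\CC$. The form $\langle\cdot,\cdot\rangle_q$ is symmetric and nondegenerate, and $\beta_{z_1},\ldots,\beta_{z_L}$ span $P_{D-1}$.
\end{lmm}

\begin{proof}
We have
$$\frac{h\beta_t^*}{qq^*}=\frac{h(s)\,q(t)}{q(s)(t-s)}-\frac{h(s)\,q(-t)}{q(-s)(t-s)}.$$
If $t$ is general, the second term is regular at the roots of $q$. The residues of the first term there add up to $h(t)$, by the residue theorem. The other claims follow, since $L>D$ and $\beta_t(s)=\beta_s(t)$.
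\end{proof}

For $w\in\CC^L$, let
$$\ov X_D=\big\{q\in\PP^D:\ \text{there is }h\in P_{D-1}\text{ with }h(z_k)=w_kq(z_k)\text{ for all }k\big\},
\qquad X_D=\ov X_D\cap U_D.$$
The polynomial $h$ is determined by $q$ and $w$. We define $J=\langle h,h\rangle_q$ on $X_D$. This agrees with \eqref{J_e} for $H=h/q$. The set in Question~\ref{int_q} is the open subset of $X_D$ on which $h$ and $q$ are coprime.

\begin{lmm}\label{bertini_lmm}
Embed $P_{D-1}$ in $\CC^L$ by evaluation at $z_1,\ldots,z_L$. The bundle map
$$\cO^L\longrightarrow\cO(1)\otimes\big(\CC^L/P_{D-1}\big),\qquad w\longmapsto\big(w_kq(z_k)\big)_k,$$
over $\PP^D$ is surjective.
\end{lmm}

\begin{proof}
The polynomial $q$ vanishes at no more than $D$ of the points $z_k$, and an element of $P_{D-1}$ can take arbitrary values at those points.
\end{proof}

Thus, for general $w$, the preimage of $\ov X_D$ under any given morphism from a smooth variety to $\PP^D$ is the transversal zero set of a section of $\cO(1)^{r}$. In particular, $\ov X_D$ is a linear subspace of dimension $L-2r$, and is empty if $2r>L$. Furthermore,
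$$\cX=\big\{(w,q):q\in\ov X_D\big\}\subset\CC^L\times\PP^D$$
is a vector bundle of rank $D$ over $\PP^D$.

Suppose $(w,q)\in\cX$ and $\mu\in\PP^1$. Let
$$h_\mu=\frac{h-w_kq}{s-z_k}\quad\text{if }\mu=z_k,\qquad\qquad h_\mu=h\quad\text{otherwise}.$$
We define the \emph{cancellation divisor} by
$$\Delta=\sum_\mu\min\big(\ord_\mu h_\mu,\ord_\mu q\big)\,[\mu].$$
If $\ba\le\dv q$ is effective, then $h$ can be divided by $\ba$ along with $q$, with all $L$ conditions preserved, exactly when $\ba\le\Delta$. In other words,
\begin{equation}\label{cancel_e}
\dv q-\ba\in\ov X_{D-|\ba|}\quad\Longleftrightarrow\quad \ba\le\Delta,
\end{equation}
where $|\ba|$ is the degree of $\ba$.

\subsection{Behavior of $J$ near the boundary}\label{boundary_subs}

By an \emph{orbit} we mean a set $O=\{\mu,-\mu\}\subset\PP^1$; the one-element orbits are $\{0\}$ and $\{\infty\}$. Let $\epsilon_O=1$ if $O$ contains one of the points $z_k$, and $\epsilon_O=0$ otherwise. If $(w,q)\in\cX$, put
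$$m_O=\min\big(\ord_\mu q,\ord_{-\mu}q\big),\qquad d_O=\ord_\mu\Delta+\ord_{-\mu}\Delta+\epsilon_O.$$

\begin{prp}\label{local_prp}
If $w$ is general, the contribution of a point $q\in\ov X_D$ to $\chi(X_D,J)$ is
$$\omega(q)=\prod_O\omega_O,\qquad\text{where}\quad
\omega_O=\begin{cases}1&\text{if }m_O=0,\\ -1&\text{if }m_O=d_O+1,\\ 0&\text{otherwise}.\end{cases}$$
\end{prp}

\begin{proof}
By part (3) of Lemma~\ref{omega_lmm}, it is sufficient to prove the formula at every point of $\cX$, for $J$ viewed as a function on the part of $\cX$ over $U_D$. We fix such a base point.

(1) We first choose coordinates. Near a root $\mu$ of the base polynomial, let $y=s-\mu$. If $\mu=\infty$, let $y=1/s$. This substitution takes the differential $hh^*ds/qq^*$ to the same differential for the reversed polynomials, and so $\infty$ is treated exactly as $0$. A \emph{unit} is a holomorphic function of $y$ and of the point of $\cX$ which is nonzero at $y=0$ and the base point.

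Write $q=(\text{unit})\cdot f_\mu$, with $f_\mu$ monic in $y$ of degree $\ord_\mu q$. The non-leading coefficients of all $f_\mu$ are local coordinates on $\PP^D$. Let $\rho_\mu$ be the remainder of $h_\mu$ modulo $f_\mu$. If all $\rho_\mu$ vanish at a point over the base polynomial, then $q$ divides $h$, and so $h=0$. It then follows that $w=0$: if $q(z_k)\neq0$, this is clear, and otherwise $f_{z_k}$ does not divide $q/(s-z_k)$. Hence the $D$ coefficients of the $\rho_\mu$ are coordinates on the fibers of $\cX$.

Let $i=\ord_\mu\Delta$ at the base point. If $i<\deg f_\mu$, write $\rho_\mu=(\text{unit})\cdot g_\mu$ with $g_\mu$ monic of degree $i$. If $i=\deg f_\mu$, let $g_\mu=\rho_\mu+f_\mu$. In both cases,
$$h_\mu\equiv(\text{unit})\cdot g_\mu\pmod{f_\mu}.$$
The non-leading coefficients of all $f_\mu$ and $g_\mu$ vanish at the base point and are part of a coordinate system on $\cX$.

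(2) If $G,f,\ell$ are holomorphic in a small disk about $y=0$, and $f$ has no zero on its boundary, put
$$[G;f,\ell]=\sum_{f=0}\Res\frac{G\,dy}{f\ell}.$$
This expression depends on $G$ and $\ell$ only modulo $f$. We write $\sim$ for equality up to a function holomorphic at the base point. Expressing sums of residues as contour integrals, we see that $[G\ell;f,\ell]\sim0$, and that $[G;f,\ell]\sim-[G;\ell,f]$ if $\ell$ also has no zero on the boundary.

Let $J_O$ be the sum of the residues in $J$ at the roots of $q$ near $O$. If $m_O=0$, then $J_O\sim0$. We claim that otherwise
\begin{equation}\label{normal_e}
J_O\sim[G_O;f_O,\ell_O],
\end{equation}
where $f_O$ and $G_O$ are monic of degrees $m_O$ and $d_O$, and $\deg\ell_O<m_O$.

Suppose first that $\mu\ne-\mu$ and $\ord_\mu q=m_O$. The substitution $s\to-s$ shows that
$$J_O=[hh^*;q,q^*]-[hh^*;q^*,q]\sim2\,[hh^*;q,q^*],$$
with all brackets taken near $\mu$. By (1), this gives \eqref{normal_e} with
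$$f_O=f_\mu,\qquad G_O=\pm y^{\epsilon_O}g_\mu(y)\,g_{-\mu}(-y),\qquad
\ell_O=\big((\text{unit})\cdot f_{-\mu}(-y)\bmod f_\mu\big).$$
Since $\deg f_{-\mu}\ge\deg f_\mu$, the coefficients of the remainder of $f_{-\mu}(-y)$ vanish at the base point and can be taken as coordinates. Multiplication by the unit acts on them by an invertible matrix.

Suppose next that $O=\{\mu\}$. Write $f_\mu=f_++f_-$, where $f_+$ consists of the terms whose degree has the parity of $m_O$. Then $f_+$ is monic and $f_\mu^*=\pm(2f_+-f_\mu)$. Thus, for every $G$,
$$[G;f_\mu,f_\mu^*]=\pm\tfrac12[G;f_\mu,f_+]\sim\mp\tfrac12[G;f_+,f_\mu]=\mp\tfrac12[G;f_+,f_-].$$
This gives \eqref{normal_e} with
$$f_O=f_+,\qquad G_O=\pm g_\mu g_\mu^*,\qquad \ell_O=\big((\text{even unit})\cdot f_-\bmod f_+\big).$$
Here $\ell_O$ has the parity opposite to that of $m_O$.

In both cases, the non-leading coefficients of $f_O$ and $g_{\pm\mu}$ and the coefficients of $\ell_O$, apart from those excluded by parity, are part of a coordinate system centered at the base point. This holds for all orbits with $m_O>0$ simultaneously. A nearby point lies over $U_D$ if and only if $f_O$ and $\ell_O$ are coprime for every such orbit.

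(3) By part (2) of Lemma~\ref{omega_lmm}, we can replace $J$ by the sum of the brackets \eqref{normal_e}. For each orbit with $m_O>0$, let $\lambda\in S^1$ act on the corresponding coordinates by
$$f(y)\longmapsto\lambda^{-\deg f}f(\lambda y)\quad\text{for }f=f_O,\,g_{\pm\mu},\qquad
\ell_O(y)\longmapsto\lambda^{m_O-d_O-1}\ell_O(\lambda y).$$
This action preserves $[G_O;f_O,\ell_O]$ and the coprimality of $f_O$ and $\ell_O$. At a fixed point, $f_O=y^{m_O}$, $G_O=y^{d_O}$, and $\ell_O$ is a multiple of $y^{d_O+1-m_O}$. If $m_O\neq d_O+1$, no fixed point lies over $U_D$. If $m_O=d_O+1$, then $\ell_O$ is an arbitrary constant, and the bracket equals $1/\ell_O$. The claim now follows from Lemma~\ref{torus_lmm}.
\end{proof}

\section{Critical points of the interpolation problem}\label{count_sec}

\subsection{Summary}

In this section we prove Theorem~\ref{int_thm}. For general $w$, let $c(L,r)$ be the number of critical points of $J$ on $X_D$ at which $h$ and $q$ are coprime, and let
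$$e(L,r)=\chi(X_D,J).$$
Both numbers are zero if $2r>L$; we extend this convention to $r>L$. Let $\zeta_0=T^2+\ldots$ be the power series in $T$ defined by
\begin{equation}\label{zeta_e}
(1+2T)\,\zeta_0=T^2\big(1+\zeta_0+\zeta_0^2\big).
\end{equation}

\begin{prp}\label{e_prp}
For all $r\ge1$,
$$e(L,r)=[T^L]\ \frac{1-T}{1+T}\cdot\frac{1+\zeta_0}{1-\zeta_0}\cdot\zeta_0^{\,r}
\Big(\frac{1+T^2-2\zeta_0T}{1-\zeta_0^2}\Big)^{L}.$$
In particular, $e(L,r)$ does not depend on $z_1,\ldots,z_L$.
\end{prp}

We now define the dual function. Let $M_D\subset\PP^D\times(\PP^1)^L$ be the set of tuples $(q,\Lambda_1,\ldots,\Lambda_L)$ such that each $\Lambda_k\subset\CC^2$ is a line containing $(q(z_k),q(-z_k))$. If both values vanish for all $k$ in a set $S$, then $2|S|\le D$, and so these $2|S|$ evaluations are linearly independent on $P_D$. It follows that the $L$ equations of $M_D$ have independent differentials. Thus $M_D$ is a smooth connected variety of dimension $D$. Let $Y_D\to M_D$ be the vector bundle $\bigoplus\Lambda_k$. Its points are given by vectors $(\xi_k,\xi_k')\in\Lambda_k$. We put
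$$\Psi=2\,w\cdot\xi-F,\qquad F=\xi^T\Gamma\xi-\xi'^T\Gamma\xi',\qquad\text{where}\quad\Gamma_{kl}=\frac1{z_k+z_l}.$$

Over $U_D$, we take $q$ to be monic and write $(\xi_k,\xi_k')=\eta_k\,(q(z_k),q(-z_k))$. By Lemma~\ref{kernel_lmm},
\begin{equation}\label{dual_e}
\Psi=2\sum_k\eta_kw_kq(z_k)-\langle h_\eta,h_\eta\rangle_q,\qquad\text{where}\quad h_\eta=\sum_k\eta_k\beta_{z_k}.
\end{equation}

\begin{prp}\label{chiY_prp}
If $w$ is general,
$$(-1)^D\chi(Y_D,\Psi)=\sum_{j=0}^L\sum_{k\ge2j}2^j\binom Lj
\Big([\zeta^k]\frac{\zeta^{2j}(1-\zeta^2)^{L-j}}{(1+\zeta)^2}\Big)\,e(L-j,\,r+k-j).$$
\end{prp}

\begin{prp}\label{crit_prp}
If $w$ is general, all critical points of $J$ on $X_D$ are nondegenerate and satisfy $q(z_k)\ne0$ for every $k$. All critical points of $\Psi$ on $Y_D$ are nondegenerate, and their number is
$$\sum_{k\ge0}\Big([\zeta^k](1+\zeta+\zeta^2)^{r+k-1}\Big)\,c(L,r+k).$$
\end{prp}

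These propositions are proved in the next three subsections. We will twice use the Lagrange inversion formula in the following form. If $G,\Phi\in\mathbb Q[[T,\zeta]]$ and $\Phi$ is divisible by $T$, then
\begin{equation}\label{lagrange_e}
\sum_{k\ge0}[\zeta^k]\,G\,\Phi^k=\frac{G}{1-\partial\Phi/\partial\zeta},
\end{equation}
with the right-hand side evaluated at the solution of $\zeta=\Phi(T,\zeta)$.

\begin{proof}[Proof of Theorem~\ref{int_thm}]
(1) We check the assumptions of Proposition~\ref{morse_prp}. Since $D\ge1$, the form $F$ is nonzero by \eqref{dual_e}. Suppose $\xi=0$ and $S=\{k:\xi_k'\ne0\}$ is nonempty. For $k\in S$, the line $\Lambda_k$ is the second coordinate axis. The derivative of $F$ in the variables $\xi'_S$ is then $-2\Gamma_S\xi'_S$, where $\Gamma_S$ is a principal submatrix of $\Gamma$. It is nonzero by Cauchy's determinant formula. Thus $\Psi$ has $(-1)^{L+D}\chi(Y_D,\Psi)$ critical points.

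(2) Substitute Proposition~\ref{e_prp} into Proposition~\ref{chiY_prp}, writing $[T^{L-j}]$ as $[T^L]T^j$. The sum over $k$ replaces $\zeta$ by $\zeta_0$. The sum over $j$ then produces the factor
$$\sum_j\binom Lj(2\zeta_0T)^j(1+T^2-2\zeta_0T)^{L-j}=(1+T^2)^L.$$
By Proposition~\ref{crit_prp}, we conclude that
\begin{equation}\label{system_e}
\sum_{k\ge0}\Big([\zeta^k](1+\zeta+\zeta^2)^{r+k-1}\Big)c(L,r+k)
=(-1)^L[T^L]\ \frac{1-T}{1+T}\,(1+T^2)^L\,\frac{\zeta_0^{\,r}}{1-\zeta_0^2}
\end{equation}
whenever $1\le r\le L/2$. By descending induction on $r$, these equations determine the numbers $c(L,r)$.

(3) Let $\lambda=T^2/(1+2T)$. By \eqref{zeta_e} and \eqref{lagrange_e} with $\Phi=\lambda(1+\zeta+\zeta^2)$,
$$\sum_{k\ge0}\Big([\zeta^k](1+\zeta+\zeta^2)^{r+k-1}\Big)\lambda^{r+k}
=\frac{\zeta_0^{\,r}}{(1+\zeta_0+\zeta_0^2)-\zeta_0(1+2\zeta_0)}=\frac{\zeta_0^{\,r}}{1-\zeta_0^2}.$$
Hence the numbers
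$$(-1)^L[T^L]\ \frac{1-T}{1+T}\,(1+T^2)^L\,\lambda^r$$
satisfy \eqref{system_e}. They vanish if $2r>L$, and are therefore equal to $c(L,r)$. Setting $T=-t$ gives the stated formula.
\end{proof}

\subsection{Computation of the number $e(L,r)$}

We prove Proposition~\ref{e_prp} by integrating the function of Proposition~\ref{local_prp}. We first write it as a sum of indicator functions of closed conditions. We then use a generating function for Chern classes of symmetric products, of the kind studied in \cite{Mac,Oh}.

A constructible function $\varphi(\ba,\bb)$ of two effective divisors on $\PP^1$ is \emph{multiplicative} if $\varphi(0,0)=1$ and $\varphi(\ba,\bb)$ is the product of its values on the parts of $(\ba,\bb)$ supported on the individual orbits. Such a function is described by one \emph{local series} for each orbit. For $O=\{\mu,-\mu\}$, it is
$$\sum\varphi\big(a_+[\mu]+a_-[-\mu],\ b_+[\mu]+b_-[-\mu]\big)\,\zeta_+^{a_+}\zeta_-^{a_-}T_+^{b_+}T_-^{b_-}.$$
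For a one-element orbit, it is the analogous series in $\zeta$ and $T$. Convolution $*$ with respect to addition of divisors multiplies local series. Put
$$\cE=\frac{1-\zeta_+\zeta_-}{(1-\zeta_+T_-)(1-\zeta_-T_+)}.$$

\begin{lmm}\label{expand_lmm}
Let $\varphi$ be the multiplicative function with local series
$$(1-T_+T_-)^2\,\cE,\qquad(1-T_+T_-)^2\,(1+T_+T_-\cE),\qquad\frac{(1-T)^2(1+\zeta)}{1-\zeta T}$$
at the two-element orbits with $\epsilon_O=0$, at those with $\epsilon_O=1$, and at the one-element orbits, respectively. Then
$$\omega(q)=\sum_{\ba\le\Delta,\ \ba+\bb\le\dv q}\varphi(\ba,\bb).$$
\end{lmm}

\begin{proof}
Both sides are products over the orbits, so we consider one orbit at a time. We write $\mathbf 1(\cdot)$ for the indicator of a condition.

(1) Let $O=\{\mu,-\mu\}$ and $i_\pm=\ord_{\pm\mu}\Delta$. Every monomial in the first two series satisfies $a_++b_+=a_-+b_-$. Call this number its \emph{level}. The condition $\ba+\bb\le\dv q$ means that the level is at most $m_O$.

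At level $l$, the series $\cE$ has a term with coefficient $1$ for each $(a_+,a_-)$ with sum $l$, and a term with coefficient $-1$ for each pair of positive $(a_+,a_-)$ with sum $l+1$. Those with $a_\pm\le i_\pm$ add up to $\mathbf 1(i_++i_-\ge l)$. For $1+T_+T_-\cE$, the corresponding sum is $\mathbf 1(i_++i_-+1\ge l)$. In both cases it is $\mathbf 1(d_O\ge l)$. Multiplying by $(1-T_+T_-)^2$ and summing over $l\le m_O$ gives $1$ if $m_O=0$. Otherwise it gives
$$\mathbf 1(d_O\ge m_O)-\mathbf 1(d_O\ge m_O-1)=-\mathbf 1(m_O=d_O+1).$$

(2) Let $O=\{\mu\}$ and $i=\ord_\mu\Delta$. Define the level of $\zeta^aT^b$ to be $a+b$. The third series is
$$(1-T)\Big(1-\sum_{l\ge0}\big(\zeta^lT^{l+1}-\zeta^{l+1}T^l\big)\Big).$$
The coefficients with $a\le i$ in the second factor add up to $1$ at level $0$, to $-1$ at level $2i+1=d_O+1$, and to $0$ at every other level. Multiplying by $1-T$ and summing over the levels up to $m_O$ selects the level $m_O$.
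\end{proof}

Consider the following four families of pairs of divisors, each parameterized by a projective line, and the monomials $\vartheta_i$ that record their degrees:
$$\begin{array}{c|cccc}
i&0&1&2&3\\ \hline
\text{parameter}&s&s&s^2&s^2\\
(\ba,\bb)&(0,[s])&([s],[-s])&(0,[s]+[-s])&([s]+[-s],0)\\
\vartheta_i&T&\zeta T&T^2&\zeta^2
\end{array}$$
Let $Z_i$ be the pushforward of the constant function $1$ from the union of all symmetric powers of the $i$th line. It is multiplicative, and thus invertible under convolution. If $\psi$ is a function with finite support in each degree, let $\hat\psi=\sum\psi(\ba,\bb)\zeta^{|\ba|}T^{|\bb|}$. For any constructible function $\varphi'$, put
$$I(\varphi')=\int_{\{|\ba|+|\bb|=D,\ \bb\in\ov X_{|\bb|}\}}\varphi'\,d\chi.$$

\begin{lmm}\label{chern_lmm}
If $\psi$ is as above, $m_0,\ldots,m_3\in\mathbb Z$, and $w$ is general, then
$$I\big(\psi*Z_0^{m_0}*\ldots*Z_3^{m_3}\big)
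=\sum_{j}[\zeta^jT^{D-j}]\ \hat\psi\,\prod_{i=0}^3(1-\vartheta_i)^{-2m_i}\Big(\frac x{1+x}\Big)^{r+j},
\qquad x=\sum_{i=0}^2\frac{m_i\vartheta_i}{1-\vartheta_i}.$$
\end{lmm}

\begin{proof}
Expanding $Z_i^{m_i}$ binomially about the identity of the convolution shows that the left-hand side is a polynomial of degree at most $D$ in each $m_i$. So is the right-hand side. We can thus assume that $0\le m_i\le D$.

The function is then a linear combination of pushforwards from products of projective spaces $\PP^k=\operatorname{Sym}^k\PP^1$, with $m_i$ factors of type $i$. The hyperplane class of $\PP^{|\bb|}$ pulls back to the sum $\mathsf h$ of the hyperplane classes of the factors of types $0$, $1$ and $2$. If $|\ba|=j$, Lemma~\ref{bertini_lmm} shows that the condition $\bb\in\ov X_{|\bb|}$ cuts out a smooth complete intersection of $r+j$ divisors of class $\mathsf h$. Its Euler characteristic is the integral of $(\mathsf h/(1+\mathsf h))^{r+j}$ against the total Chern class of the product. If $\mathsf h_0$ is the hyperplane class of $\PP^k$, then
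$$\sum_{k\ge0}\vartheta^k\int_{\PP^k}(1+\mathsf h_0)^{k+1}\mathsf h_0^{\,l}=\sum_{k\ge0}\binom{k+1}{l+1}\vartheta^k
=\frac1{(1-\vartheta)^2}\Big(\frac{\vartheta}{1-\vartheta}\Big)^l.$$
Applying this identity to each factor gives the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{e_prp}]
If $2r>L$, both sides vanish. Otherwise, by Lemmas~\ref{omega_lmm} and~\ref{expand_lmm} and by \eqref{cancel_e},
$$e(L,r)=\int_{\ov X_D}\omega\,d\chi=I(\varphi*Z_0).$$
Here $Z_0$ accounts for the divisor $\dv q-\ba-\bb$.

The local series of $Z_1*Z_2^{-2}*Z_3^{-1}$ is $(1-T_+T_-)^2\cE$ at every two-element orbit. At $0$ and $\infty$, it is $(1-T^2)^2(1-\zeta^2)/(1-\zeta T)$. Thus $\varphi=\psi*Z_1*Z_2^{-2}*Z_3^{-1}$, where $\psi$ involves only the points $0$, $\infty$ and $\pm z_k$, and
$$\hat\psi=\frac{\mathsf S^L}{(1+T)^4(1-\zeta)^2},\qquad
\mathsf S=T^2+\frac{(1-\zeta T)^2}{1-\zeta^2}=\frac{1+T^2-2\zeta T}{1-\zeta^2}.$$
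We apply Lemma~\ref{chern_lmm} with $(m_0,m_1,m_2,m_3)=(1,1,-2,-1)$. In this case,
$$x=\frac{T}{1+T}+\frac{\zeta T}{1-\zeta T},\qquad
\Phi:=\frac{Tx}{1+x}=\frac{T^2(1+\zeta)}{1+2T-\zeta T^2}.$$
Since $D+r=L$, we obtain
$$e(L,r)=[T^L]\sum_{j\ge0}[\zeta^j]\ \frac{(1-T)^2(1+\zeta)^2}{(1-\zeta T)^2}\,\mathsf S^L\,\Phi^{r+j}.$$
The equation $\zeta=\Phi$ is \eqref{zeta_e}. At $\zeta=\zeta_0$,
$$\frac{\partial\Phi}{\partial\zeta}=\zeta_0\Big(\frac1{1+\zeta_0}+\frac{\zeta_0}{1+\zeta_0}\Big)=\zeta_0,
\qquad (1-\zeta_0T)^2=(1-T^2)(1+\zeta_0).$$
The second identity is a rearrangement of \eqref{zeta_e}. The proposition now follows from \eqref{lagrange_e}.
\end{proof}

\subsection{Computation of the number $\chi(Y_D,\Psi)$}

In this subsection we stratify $Y_D$ by the common factor of $q$ and $q^*$.

\begin{proof}[Proof of Proposition~\ref{chiY_prp}]
(1) Let $Y_D^\circ$ be the part of $Y_D$ over $U_D$. By \eqref{dual_e} and Lemma~\ref{kernel_lmm}, the quadratic part of $\Psi$ has rank $D$ there. The linear part vanishes on its kernel if and only if it equals $2\langle h,h_\eta\rangle_q$ for some $h\in P_{D-1}$. This means that $h(z_k)=w_kq(z_k)$ for all $k$. In this case,
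$$\Psi=\langle h,h\rangle_q-\langle h-h_\eta,h-h_\eta\rangle_q.$$
By Lemma~\ref{quad_lmm},
\begin{equation}\label{open_e}
\chi(Y_D^\circ,\Psi)=(-1)^De(L,r).
\end{equation}

(2) Every $q\in\PP^D$ factors uniquely as $q=uq'$, where $u$ is a binary form of some degree $k$ with $u^*=\pm u$, and $q'\in U_{D-k}$. Fix $k$ and the set $S=\{l:u(z_l)=0\}$, and let $j=|S|$. The form $u$ is given by its orders at $0$ and $\infty$, its positive orders at $z_l$ for $l\in S$, and an effective divisor on the $s^2$--line with $L+2$ points removed. This curve has Euler characteristic $-L$. By Macdonald's formula \cite{Mac}, the space of such forms $u$ has Euler characteristic
\begin{equation}\label{u_e}
[\zeta^k]\ \frac{1}{(1-\zeta)^2}\Big(\frac{\zeta^2}{1-\zeta^2}\Big)^j(1-\zeta^2)^{L}.
\end{equation}

(3) Now fix $u$. If $l\notin S$, the line $\Lambda_l$ is spanned by $(q'(z_l),\pm q'(-z_l))$. The sign does not depend on $l$. It can be removed by replacing $\xi'$ with $-\xi'$, which does not affect $\Psi$. If $l\in S$, the line $\Lambda_l$ is arbitrary. Forgetting it leaves a point $(\xi_l,\xi'_l)\in\CC^2$. The fiber of this forgetful map has Euler characteristic $2$ over the origin and $1$ elsewhere. We thus obtain a sum of $2^j$ terms, in each of which every pair $(\xi_l,\xi_l')$ with $l\in S$ is either set to zero or left free.

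If a pair is set to zero, the point $z_l$ simply drops out of $\Psi$. If it is left free, we eliminate it by Lemma~\ref{quad_lmm} with $\rho=2$. Since
$$\frac1{z_a+z_b}-\frac{2z_l}{(z_a+z_l)(z_b+z_l)}=\frac{z_a-z_l}{z_a+z_l}\cdot\frac{z_b-z_l}{z_b+z_l}\cdot\frac1{z_a+z_b},$$
we can rescale the remaining pairs so that the result is, up to an additive constant, the function $\Psi$ for the remaining points and the values
$$\tilde w_a=\frac{(z_a+z_l)w_a-2z_lw_l}{z_a-z_l}.$$
These values are again general. By \eqref{open_e}, each of the $2^j$ terms equals $(-1)^{D-k}e(L-j,r+k-j)$. We multiply by \eqref{u_e} and sum over $S$ and $k$. The sign $(-1)^k$ changes $(1-\zeta)^2$ into $(1+\zeta)^2$, and the claim follows.
\end{proof}

\subsection{The critical points of $\Psi$}

Let $\Sigma_D\subset Y_D\times\CC^L$ be the scheme of pairs consisting of a vector $w$ and a critical point of the corresponding function $\Psi$. Put $\Pi(s)=\prod_k(s+z_k)$. To each point of $\Sigma_D$ we assign the polynomial $v\in P_{L-1}$ given by
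$$\frac v\Pi=\sum_k\frac{\xi_k'}{s+z_k}.$$
We call $v$ \emph{simple} if $\deg v=L-1$ and $vv^*\Pi\Pi^*$ has no repeated root.

\begin{lmm}\label{sigma_lmm}
The part of $\Sigma_D$ on which $v$ is not simple has dimension less than $L$. The part on which $v$ is simple is isomorphic to the scheme of pairs $(v,q)$ such that $v$ is simple and $q$ is a monic divisor of $vv^*$ of degree $D$. On this part,
\begin{equation}\label{H_e}
w_k=H(z_k),\qquad\text{where}\quad
H=\sum_l\frac{\Res_{-z_l}R}{s+z_l}-R,\qquad R=\frac{v\,q^*}{q\,\Pi}.
\end{equation}
\end{lmm}

\begin{proof}
(1) Choose local generators $(\alpha_k,\alpha_k')$ of the lines $\Lambda_k$, and write
$$(\xi_k,\xi_k')=\eta_k(\alpha_k,\alpha_k'),\qquad \big(q(z_k),q(-z_k)\big)=\kappa_k(\alpha_k,\alpha_k').$$
The derivative of $\Psi$ in $\eta_k$ vanishes if and only if
\begin{equation}\label{crit_e1}
\big(w_k-(\Gamma\xi)_k,\ (\Gamma\xi')_k\big)=\tau_k(-\alpha_k',\alpha_k)
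\end{equation}
for some $\tau_k\in\CC$. If this holds for all $k$, then $\frac12d\Psi=\sum\tau_k\eta_k(\alpha_kd\alpha_k'-\alpha_k'd\alpha_k)$. The equations of $M_D$ are $\alpha_k'q(z_k)-\alpha_kq(-z_k)=0$. Thus the point is critical if and only if, in addition, there are multipliers $\theta_k$ such that
\begin{equation}\label{crit_e2}
\tau_k\eta_k=\theta_k\kappa_k\quad\text{for all }k,\qquad
\sum_k\theta_k\big(\alpha_k'f(z_k)-\alpha_kf(-z_k)\big)=0\quad\text{for all }f\in P_D.
\end{equation}
Define a polynomial $p$ by
$$\frac p{\Pi\Pi^*}=\sum_k\theta_k\Big(\frac{\alpha_k}{s+z_k}-\frac{\alpha_k'}{s-z_k}\Big).$$
The second condition in \eqref{crit_e2} says that $p\in P_{2L-2-D}$. Note that $v(z_k)/\Pi(z_k)=(\Gamma\xi')_k=\tau_k\alpha_k$. The residues of $pq/\Pi\Pi^*$ and of $vv^*/\Pi\Pi^*$ at $\mp z_k$ are therefore $\pm\theta_k\kappa_k\alpha_k\alpha_k'$ and $\pm\tau_k\eta_k\alpha_k\alpha_k'$. These agree by \eqref{crit_e2}. Hence
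\begin{equation}\label{factor_e}
pq=vv^*
\end{equation}
as binary forms of degree $2L-2$.

(2) By \eqref{crit_e1}, a point of $\Sigma_D$ is determined by $q$ and the triples $(\Lambda_k,\eta_k,\tau_k)$. Fix $v\ne0$. By \eqref{factor_e}, there are finitely many choices for $q\in\PP^D$, and a representative of $q$ determines $p$. The polynomials $q$, $p$ and $v$ prescribe the quantities
$$\kappa_k(\alpha_k,\alpha_k'),\qquad\theta_k(\alpha_k,\alpha_k'),\qquad\eta_k\alpha_k',\qquad\tau_k\alpha_k.$$
We claim that the $k$th triple moves in a family of dimension at most one, and is unique unless $z_k$ is a multiple root of $vv^*$.

If $(\kappa_k,\theta_k)\ne0$, the line $\Lambda_k$ is determined. If $\alpha_k\alpha_k'\neq0$, so are $\eta_k$ and $\tau_k$. If $\alpha_k'=0$, then $\tau_k$ is determined, and \eqref{crit_e2} determines $\eta_k$ unless $\tau_k=0$. In the latter case $v(z_k)=v(-z_k)=0$. The case $\alpha_k=0$ is symmetric. If $\kappa_k=\theta_k=0$, both $p$ and $q$ vanish at $z_k$. There is then at most one triple for each $\Lambda_k$ that is not a coordinate axis, and at most a line of triples for each axis. This proves the claim.

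The nonzero $v$ such that $j$ of the points $z_k$ are multiple roots of $vv^*$ form a set of dimension at most $L-2j$. By the claim, the part of $\Sigma_D$ on which $v$ is nonzero and not simple has dimension less than $L$.

If $v=0$, then $\eta_k=0$ unless $\alpha_k'=0$, and $\tau_k=0$ unless $\alpha_k=0$. Consider the locus in $M_D$ where exactly $j$ lines are coordinate axes. If $q(z_k)=q(-z_k)=0$ for $i$ further indices, then $q$ has $j+2i$ prescribed roots, while $i$ lines are free. The locus thus has dimension at most $D-j$. The part of $\Sigma_D$ on which $v=0$ has dimension at most $D<L$.

(3) Suppose $v$ is simple. By \eqref{factor_e}, $q$ has degree $D$ and $q(\pm z_k)\ne0$. We can use $v$ and the monic polynomial $q$ as coordinates on $Y_D$, and take $\kappa_k=1$. Then $\xi_k=\Res_{-z_k}R$, and \eqref{crit_e1} becomes $w_k-(\Gamma\xi)_k=-R(z_k)$. This is \eqref{H_e}. The remaining equations are
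$$\sum_{\Pi\Pi^*=0}\Res\frac{f\,vv^*}{q\,\Pi\Pi^*}\,ds=0\qquad\text{for all }f\in P_D.$$
By the residue theorem, the sum can be taken over the roots of $q$ instead. Since the residue pairing on $\CC[s]/(q)$ is nondegenerate, these equations generate the same ideal as the coefficients of the remainder of $vv^*$ modulo $q$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{crit_prp}]
(1) By Lemma~\ref{sigma_lmm}, $v$ is simple at every critical point of $\Psi$ if $w$ is general. The corresponding part of $\Sigma_D$ is \'etale over $P_{L-1}$, and so is smooth of dimension $L$. By generic smoothness, its fiber over a general $w$ is finite and reduced. In other words, the critical points of $\Psi$ are nondegenerate.

(2) Call a point $(v,q)$, with $v$ simple, \emph{primitive} if $q$ divides $v^*$. For an arbitrary point $(v,q)$, sort the roots $\mu$ of $v$ according to whether $q$ vanishes at neither of $\pm\mu$, at $\mu$ only, at both, or at $-\mu$ only. Up to constants, this gives factorizations
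$$v=g_0\,g_1\,g_2\,q_1^*,\qquad q=g_1\,g_2g_2^*\,q_1.$$
It follows that
\begin{equation}\label{R_e}
R=\frac{g\,(q_1^*)^2}{q_1\Pi},
\end{equation}
where $g$ is a constant multiple of $g_0g_1^*g_2$. Let $k=\deg g_1+2\deg g_2$. The pair $(gq_1^*,q_1)$ is a primitive point of $\Sigma_{D-k}$ with the same function $R$. By \eqref{H_e}, it lies over the same $w$.

Conversely, let $(gq_1^*,q_1)$ be a primitive point of $\Sigma_{D-k}$. The polynomial $g$ has $r+k-1$ distinct roots. Each way of distributing them among $g_0$, $g_1^*$ and $g_2$, with $\deg g_1+2\deg g_2=k$, determines $q$ and then $v=R\,\Pi\,q/q^*$. The number of such distributions is $[\zeta^k](1+\zeta+\zeta^2)^{r+k-1}$.

(3) It remains to show that $\Sigma_D$ has $c(L,r)$ primitive points over a general $w$. For monic $q\in U_D$, consider the function
$$\langle h,h\rangle_q+2\sum_k\eta_k\big(w_kq(z_k)-h(z_k)\big)$$
of $(h,q,\eta)$. It is the Lagrange function of $J$ for the equations of $X_D$, which are independent by Lemma~\ref{bertini_lmm}. It is also a nondegenerate quadratic function of $h$, with critical point $h_\eta$ and critical value \eqref{dual_e}. Thus the critical points of $J$ on $X_D$ correspond bijectively to those of $\Psi$ on $Y_D^\circ$, and nondegeneracy is preserved. Since $v$ is simple, $q(z_k)\neq0$ at these points.

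By \eqref{H_e} and \eqref{R_e}, the function $H$ vanishes at infinity and has denominator exactly $q_1$. It agrees with $h/q$ at $L>D$ points, and both functions lie in $P_{D-1}/q$. Hence $H=h/q$. Therefore $h$ and $q$ are coprime if and only if $q=q_1$, that is, if and only if the point is primitive. Finally, every primitive point lies over $U_D$, because $v$ and $v^*$ are coprime.
\end{proof}

\begin{remark}
Identity \eqref{R_e} is the Meier--Luenberger condition \cite{ML} for $H$ to be a stationary point of the model reduction problem for $\sum\xi_k/(s+z_k)$. In the problem counted in \cite{HMC,LKD}, the vector $\xi$ is given. Here $\xi$ is unknown, and the values of $H$ are given instead.
\end{remark}

\section{Controllers}\label{lqg_sec}

In this section we prove Theorem~\ref{lqg_thm} and Corollary~\ref{bound_crl}. Call a real plant \emph{regular} if $(A,B,C)$ is a minimal realization and $Q$ and $W$ are positive definite. Write
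$$C(s-A)^{-1}B=\frac ba,\quad a=\det(s-A),\qquad\qquad K=\frac\nu\delta,\quad\delta=\det(s-A_c).$$
The characteristic polynomial of $\tilde A$ is $q=a\delta+b\nu$. We use two classical facts about a regular plant.

\begin{enumerate}
\item[(F1)] The optimal controller $\nu_0/\delta_0$ of order $N$ satisfies $a\delta_0+b\nu_0=\phi_1\phi_2$, where $\phi_1$ and $\phi_2$ are the stable monic polynomials of degree $N$ such that
$$\phi_1\phi_1^*=aa^*+\mathbf p_1^{*T}Q\,\mathbf p_1,\qquad \phi_2\phi_2^*=aa^*+\mathbf p_2^{*T}W\mathbf p_2,$$
with $\mathbf p_1=\adj(s-A)B$ and $\mathbf p_2=\adj(s-A^T)C^T$. This is the separation principle together with Kalman's return difference identity \cite{Ka}.
\item[(F2)] For every real stabilizing controller,
$$\cJ=\cJ_{\min}+\|h/q\|_2^2,\qquad\text{where}\quad h=\nu\delta_0-\delta\nu_0.$$
This is the scalar case of \cite[Theorem 2]{DGKF}. Indeed, up to sign, $H=h/q$ is the Youla parameter defined by $K=(\nu_0+aH)/(\delta_0-bH)$.
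\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{lqg_thm}]
(1) Fix a regular plant. By (F2), the identity
\begin{equation}\label{youla_e}
\cJ=\cJ_{\min}+\langle h,h\rangle_q
\end{equation}
holds on a nonempty open set of real triples $(A_c,B_c,C_c)$ of order $N$. Both sides are regular functions of an admissible complex triple, so it holds for all of these. An admissible controller of order $n$ can be enlarged to one of order $N$ by adding uncoupled modes with general eigenvalues. This changes neither side of \eqref{youla_e}. Thus \eqref{youla_e} holds on $\cK_n$.

(2) Suppose that the roots $z_1,\ldots,z_{2N}$ of $\phi_1\phi_2$ are distinct and are not roots of $ab$. Since they lie in the left half-plane, the numbers $\pm z_k$ are distinct. Put
$$w_k=-\frac{\nu_0(z_k)}{a(z_k)}=\frac{\delta_0(z_k)}{b(z_k)},\qquad L=2N,\qquad D=N+n.$$
We have
\begin{equation}\label{inverse_e}
\delta_0q-bh=\delta\,\phi_1\phi_2,\qquad \nu_0q+ah=\nu\,\phi_1\phi_2.
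\end{equation}
Hence $(\nu,\delta)\mapsto(h,q)$ is an isomorphism of $P_{n-1}\oplus P_n$ onto the space of pairs in $P_{D-1}\oplus P_D$ such that $h(z_k)=w_kq(z_k)$ for all $k$. It identifies $\cK_n$ with the open subset of $X_D$ on which $\nu$ and $\delta$ are coprime. If $q(z_k)\ne0$ for all $k$, then \eqref{inverse_e} shows that $\nu$ and $\delta$ are coprime if and only if $h$ and $q$ are.

Call $(z,w)$ \emph{good} if the conclusions of Theorem~\ref{int_thm} and of the first sentence of Proposition~\ref{crit_prp} hold for it. If the pair $(z,w)$ of our plant is good, $\cJ$ has exactly $c(2N,N-n)=\cN(N,n)$ critical points on $\cK_n$, all nondegenerate.

(3) The good pairs form a dense constructible subset of $\CC^{4N}$, and so contain a nonempty Zariski open set. We show that regular plants reach this set.

Fix a minimal real triple $(A,B,C)$. The entries of $\mathbf p_1$ form a basis of $P_{N-1}$. Thus the linear map $Q\mapsto\mathbf p_1^{*T}Q\,\mathbf p_1$ is onto the space of even polynomials in $P_{2N-2}$. By (F1), $\phi_1$ fills an open set of real monic polynomials as $Q$ varies. The same holds for $\phi_2$ as $W$ varies. Hence the quadruples $(a,b,\phi_1,\phi_2)$ of regular plants are Zariski dense.

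If such a quadruple is general, so is $(a,\nu_0,\phi_1\phi_2)$, since $b\nu_0\equiv\phi_1\phi_2$ modulo $a$. A rational function of degree $N$ that vanishes at infinity is determined by its values at $2N$ points. The map $(a,\nu_0)\mapsto w$ is thus a generically injective map between spaces of dimension $2N$, and so is dominant. It follows that the regular plants with a good pair $(z,w)$ contain a nonempty open set of real plants, in the Euclidean topology.

Such an open set is Zariski dense in the space of complex plants. The conclusion of the theorem is a constructible condition on the plant, and therefore holds for a general one.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{bound_crl}]
The cost depends holomorphically on the plant and the controller. Take finitely many isolated critical points of a given plant, and disjoint small balls about them. For every sufficiently close plant, each ball contains a critical point. Choosing the nearby plant to be general gives the first bound.

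Similarly, take finitely many strict local minima of a real plant, and disjoint small closed real balls about them. For every sufficiently close real plant, the minimum of the cost over each ball is attained at an interior point. This point is critical on $\cK_n$. General plants are dense among the real ones, which gives the second bound.
\end{proof}

\section{Low-order numbers}\label{tables_sec}

Table~\ref{table1} lists the numbers $\cN(N,n)$ for $1\le n<N\le6$.

\begin{table}[ht]
\begin{tabular}{|c|r|r|r|r|r|}
\hline
&$n=1$&$n=2$&$n=3$&$n=4$&$n=5$\\ \hline
$N=2$&14&&&&\\
$N=3$&28&121&&&\\
$N=4$&46&382&894&&\\
$N=5$&68&887&3,980&6,146&\\
$N=6$&94&1,740&12,110&36,053&40,664\\ \hline
\end{tabular}
\medskip
\caption{Stationary controllers of order $n$ for a general plant of order $N$}
\label{table1}
\end{table}

The formulas pass several checks, none of which is used in the proofs. If $L=2r$, there is a unique interpolant, and $c(2r,r)=1$. If $L=2r+1$, then $\ov X_D$ is a line on which $J$ has $r+2$ simple poles. The Riemann--Hurwitz formula gives $2r+2$ critical points, in agreement with Theorem~\ref{int_thm}. Finally, although Theorem~\ref{lqg_thm} assumes that $n<N$, its formula at $n=N$ gives
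$$\binom{2N}{N}+2\sum_{j<N}\binom{2N}{j}=4^N.$$
This is the number of ways to choose a complex symmetric solution of each of the two Riccati equations of the full-order problem for a general plant.

\begin{thebibliography}{99}

\bibitem{AC} N.~A'Campo, \emph{La fonction z\^eta d'une monodromie}, Comment. Math. Helv. 50 (1975), 233--248.

\bibitem{Br} S.~A.~Broughton, \emph{Milnor numbers and the topology of polynomial hypersurfaces}, Invent. Math. 92 (1988), 217--241.

\bibitem{DP} A.~Dimca, S.~Papadima, \emph{Hypersurface complements, Milnor fibers and higher homotopy groups of arrangements}, Ann. of Math. 158 (2003), 473--507.

\bibitem{DGKF} J.~C.~Doyle, K.~Glover, P.~P.~Khargonekar, B.~A.~Francis, \emph{State-space solutions to standard $H_2$ and $H_\infty$ control problems}, IEEE Trans. Automat. Control 34 (1989), 831--847.

\bibitem{GLM} S.~M.~Gusein-Zade, I.~Luengo, A.~Melle-Hern\'andez, \emph{Zeta functions of germs of meromorphic functions, and the Newton diagram}, Funct. Anal. Appl. 32 (1998), 93--99.

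\bibitem{HMC} B.~Hanzon, J.~M.~Maciejowski, C.~T.~Chou, \emph{Optimal $H_2$ order-one reduction by solving eigenproblems for polynomial equations}, arXiv:0706.1862.

\bibitem{Hu} J.~Huh, \emph{The maximum likelihood degree of a very affine variety}, Compos. Math. 149 (2013), 1245--1266.

\bibitem{HB} D.~C.~Hyland, D.~S.~Bernstein, \emph{The optimal projection equations for fixed-order dynamic compensation}, IEEE Trans. Automat. Control 29 (1984), 1034--1037.

\bibitem{JA} T.~L.~Johnson, M.~Athans, \emph{On the design of optimal constrained dynamic compensators for linear constant systems}, IEEE Trans. Automat. Control 15 (1970), 658--660.

\bibitem{Ka} R.~E.~Kalman, \emph{When is a linear control system optimal?}, J. Basic Eng. 86 (1964), 51--60.

\bibitem{LKD} S.~Lagauw, L.~Kayser, B.~De~Moor, \emph{Porteous meets Walsh: counting critical points for $\mathcal H_2$-norm model order reduction using algebraic geometry behind multiparameter eigenvalue problems}, arXiv:2611.00258.

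\bibitem{Mac} I.~G.~Macdonald, \emph{The Poincar\'e polynomial of a symmetric product}, Proc. Cambridge Philos. Soc. 58 (1962), 563--568.

\bibitem{ML} L.~Meier, D.~G.~Luenberger, \emph{Approximation of linear constant systems}, IEEE Trans. Automat. Control 12 (1967), 585--588.

\bibitem{Me} M.~Mercadal, \emph{$H_2$, fixed architecture, control design for large scale systems}, PhD thesis, Massachusetts Institute of Technology, 1990.

\bibitem{Oh} T.~Ohmoto, \emph{Generating functions of orbifold Chern classes I: symmetric products}, Math. Proc. Cambridge Philos. Soc. 144 (2008), 423--438.

\bibitem{Ri} S.~Richter, \emph{A homotopy algorithm for solving the optimal projection equations for fixed-order dynamic compensation: existence, convergence and global optimality}, Proc. American Control Conference, 1987.

\bibitem{YJB} D.~C.~Youla, H.~A.~Jabr, J.~J.~Bongiorno, \emph{Modern Wiener--Hopf design of optimal controllers, Part II: the multivariable case}, IEEE Trans. Automat. Control 21 (1976), 319--338.

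\bibitem{ZT} Y.~Zheng, Y.~Tang, \emph{No spurious local minima in full-order linear quadratic Gaussian control}, arXiv:2609.32875.

\bibitem{ZTL} Y.~Zheng, Y.~Tang, N.~Li, \emph{Analysis of the optimization landscape of linear quadratic Gaussian (LQG) control}, arXiv:2102.04393.

\end{thebibliography}

\end{document}
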